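\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Symmetry of the domain wall state sum at $\eta=2\pi/3$\\
by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Stroganov discovered that for the crossing parameter $\eta=2\pi/3$ the state
sum of the six-vertex model on an $n\times n$ lattice with domain wall
boundary is a symmetric function of all its $2n$ spectral parameters.
The proofs known to me, of which Aval's is the simplest, rest on a recursion
in $n$, either directly or through the Izergin--Korepin determinant.
I give a proof with no recursion, no induction on $n$ and no determinant.
Besides the standard symmetry in the rows and in the columns separately, it
uses only the shape of the top row and of the left column of a state.
The change in the state sum under the exchange of a row parameter with a column
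parameter turns out to have one zero more than its degree allows.
As a supplement, I recover Stroganov's determinant formula and his functional
equation by the same method.
\end{abstract}

\begin{center}{\bf 1. The model and its partial symmetry}
\end{center}

Take a square lattice with $n$ rows, numbered from the top, and $n$ columns,
numbered from the left. A \emph{state} is an orientation of the edges in which
every vertex has two incoming and two outgoing arrows. We impose the
\emph{domain wall boundary} of Korepin~\cite{Kor}: the external horizontal
edges are directed into the lattice, and the external vertical edges out of it.

A vertex is of type $a$ if the arrows pass straight through it in the
directions (right, up) or (left, down). It is of type $b$ if they pass straight
through in the directions (right, down) or (left, up). It is of type $c$ if
both lines reverse their direction there. Row $i$ carries a parameter $x_i$ and
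column $j$ a parameter $y_j$. According to its type, their common vertex has
the weight $a(x_i-y_j)$, $b(x_i-y_j)$ or $1$, where
\begin{equation}\label{weights}
a(u)=\frac{\sin(u+\eta/2)}{\sin\eta},\qquad
b(u)=\frac{\sin(u-\eta/2)}{\sin\eta}.
\end{equation}
The \emph{state sum} $Z(x_1,\dots,x_n;y_1,\dots,y_n)$ is obtained by
multiplying the weights of all vertices and summing over the states. These are
the conventions of~\cite{Str}.

We need one classical fact, which holds for every $\eta$ with $\sin\eta\neq0$
(see, for example, \cite{Kup}):
\begin{itemize}
\item[(A)] $Z$ is symmetric in $x_1,\dots,x_n$, and also in $y_1,\dots,y_n$.
\end{itemize}
Let us recall the reason. Write $+$ for an arrow directed right or up, and $-$
otherwise. The weights of a vertex are the entries of $R(x_i-y_j-\eta/2)$,
where, in the basis $++,\,+-,\,-+,\,--$,
\[
R(\lambda)=\frac{1}{\sin\eta}
\begin{pmatrix}
\sin(\lambda+\eta)&0&0&0\\
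0&\sin\lambda&\sin\eta&0\\
0&\sin\eta&\sin\lambda&0\\
0&0&0&\sin(\lambda+\eta)
\end{pmatrix}.
\]
This matrix obeys the Yang--Baxter equation \cite[Chapter 9]{Bax}
\[
R_{12}(\lambda-\mu)\,R_{13}(\lambda)\,R_{23}(\mu)
=R_{23}(\mu)\,R_{13}(\lambda)\,R_{12}(\lambda-\mu).
\]
Hence a crossing $R(x-x')$ attached to one end of two neighbouring rows with
parameters $x,x'$ can be moved to their other end, and this exchanges the rows.
At either end the two external arrows are parallel, so the crossing only
contributes the factor $\sin(x-x'+\eta)/\sin\eta$, which cancels.
Columns are treated in the same way.

Our aim is Stroganov's theorem~\cite{Str}: for $\eta=2\pi/3$ the $x$'s may also
be permuted with the $y$'s. Stroganov deduced it from the determinant by which
Izergin~\cite{Ize} had solved Korepin's recursion between the lattices of sizes
$n$ and $n-1$. Okada~\cite{Oka} transformed this determinant into a Schur
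function, and one can also check that the Schur function satisfies the
recursion \cite[Section 2.5.6]{ZJ}. The simplest proof I know of is that of
Aval~\cite{Av}, who needs no determinant. He uses (A) and a bound on the degree,
derives two forms of the recursion with their explicit factors, shows that
these factors are symmetric, and concludes by induction on $n$.

Below we keep (A) and the bound on the degree, but work on a single lattice and
never compute a nonzero value of $Z$. The whole proof is contained in
Sections 2 and 3.

\begin{center}{\bf 2. The top row and the left column}
\end{center}

All edges above the top row point up. If a horizontal edge of this row points
left, the vertex at its right end already has two outgoing arrows, so the next
horizontal edge points left too. Thus the arrows of the top row reverse exactly
once, and its vertices read
\[
a\dots a\;c\;b\dots b .
\]
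Similarly, if an edge of the left column points down, the vertex at its lower
end already has two incoming arrows, so the next edge points down too. Read
from the top, this column has the same form. Sorting the states by the position
$r$ of the letter $c$, we get
\begin{align}
Z&=\sum_{r=1}^n U_r\prod_{j<r}a(x_1-y_j)\prod_{j>r}b(x_1-y_j),\label{row}\\
Z&=\sum_{r=1}^n V_r\prod_{i<r}a(x_i-y_1)\prod_{i>r}b(x_i-y_1),\label{col}
\end{align}
where $U_r$ does not depend on $x_1$, and $V_r$ does not depend on $y_1$.
Nothing more about these coefficients will be needed.

Let us say that a function of $u$ has \emph{degree} $d$ if it equals
$e^{-idu}p(e^{2iu})$ for a polynomial $p$ of degree at most $d$. Such functions
form a vector space, and a nonzero one has at most $d$ zeros modulo $\pi$.
Each product in (\ref{row}) and (\ref{col}) consists of $n-1$ sines. Together
with (A), this shows:
\begin{itemize}
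\item[(B)] $Z$ has degree $n-1$ in each of its $2n$ parameters.
\end{itemize}

From now on $\eta=2\pi/3$ and $n\ge2$ (for $n=1$ we have $Z=1$). Following the
terminology of~\cite{FJMMT}, we say that three numbers form a \emph{wheel} if,
modulo $\pi$ and in some order, they are
\[
t-\pi/3,\qquad t,\qquad t+\pi/3 .
\]
Three steps of $\eta/2=\pi/3$ make a full period, so \emph{any one of the three
numbers can be taken as $t$}. This is what is special about our value of $\eta$.
\begin{itemize}
\item[(C)] $Z=0$ if three of the parameters, not all $x$'s and not all $y$'s,
form a wheel.
\end{itemize}
Indeed, suppose that the wheel consists of one $x$ and two $y$'s. By (A) we may
assume that they are $x_1$, $y_1\equiv x_1+\pi/3$ and $y_n\equiv x_1-\pi/3$.
Then $a(x_1-y_1)=b(x_1-y_n)=0$, and every term of (\ref{row}) contains one of
these two factors. If it consists of one $y$ and two $x$'s, we take them to be
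$y_1$, $x_1\equiv y_1-\pi/3$ and $x_n\equiv y_1+\pi/3$, and use (\ref{col}) in
the same way.

\begin{center}{\bf 3. Exchanging a row parameter with a column parameter}
\end{center}

In view of (A), it is enough to show that the difference
\[
D=Z(x_1,\dots,x_{n-1},u;\,y_1,\dots,y_{n-1},v)
 -Z(x_1,\dots,x_{n-1},v;\,y_1,\dots,y_{n-1},u)
\]
is identically zero. By (B) it has degree $n-1$ in each variable.

Suppose that $D\not\equiv0$. By continuity we can fix $y_1,\dots,y_{n-1},v$,
pairwise incongruent modulo $\pi/3$, so that $D$ is still not identically zero.
The $2n-2$ numbers
\begin{equation}\label{points}
y_k\pm\pi/3,\qquad k=1,\dots,n-1,
\end{equation}
and $v$ are then distinct modulo $\pi$.

Now give $x_1,\dots,x_{n-1}$, one after another, distinct values from the list
(\ref{points}), keeping $D\not\equiv0$ as a function of the remaining variables.
This is possible: at each step at most $n-1$ values would make $D$ vanish
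identically, and at most $n-2$ are already in use. We are left with a nonzero
function $D(u)$ of degree $n-1$.

If $x_i=y_k\pm\pi/3$, then $u=y_k\mp\pi/3$ forms a wheel with $x_i$ and $y_k$.
By (C) both terms of $D$ vanish at this point, since it does not matter whether
$u$ is attached to a row or to a column. The $n-1$ distinct values $x_i$ thus
give $n-1$ distinct zeros of $D(u)$ in the list (\ref{points}). But $u=v$ is a
zero as well. This makes $n$ zeros modulo $\pi$, a contradiction. We have proved
that

\medskip
\noindent{\bf if $\eta=2\pi/3$, then for every $n$ the state sum $Z$ is
invariant under all permutations of the $2n$ parameters
$x_1,\dots,x_n,y_1,\dots,y_n$.}
\medskip

Let me indicate what is borrowed here. The reduction to one transposition and
the use of the points (\ref{points}) are as in~\cite{Av}. Fixing the variables
one at a time is the usual way to show that a polynomial cannot vanish on a
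large grid. The vanishing (C) is well known, and is visible in the factors of
Korepin's recursion. Minin, Pronko and Tarasov~\cite{MPT} used it in place of
the recursion to characterize $Z$ for general $\eta$; they also need an explicit
value of $Z$ and an induction on $n$. The point that I have not seen elsewhere
is that the zeros (C), together with the trivial zero $u=v$, already force the
symmetry.

\begin{center}{\bf 4. The determinant formula and the functional equation}
\end{center}

The proof of the theorem is complete. In this section we show that the two
formulas which accompany it in~\cite{Str} can be obtained by the same count.
Denote the parameters by $u_1,\dots,u_{2n}$. Let $M$ be the set of the $2n$
integers $m$ with $|m|<3n$, $m\equiv n \pmod 2$ and $3\nmid m$, and put
\[
P=\det\bigl(e^{imu_j}\bigr)_{m\in M,\;1\le j\le 2n},\qquad
S=\frac{P}{\prod_{j<k}\sin(u_j-u_k)} .
\]
In the variables $z_j=e^{2iu_j}$ the function $S\prod_j e^{i(n-1)u_j}$ is a
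nonzero constant times the Schur polynomial of the partition
$(n-1,n-1,\dots,1,1,0,0)$. So $S$ is nonzero, symmetric, and of degree $n-1$ in
each variable. For $m\in M$ we have
\begin{equation}\label{three}
e^{imu}+e^{im(u+2\pi/3)}+e^{im(u+4\pi/3)}=0,
\end{equation}
and a shift of $u_j$ by $\pi$ multiplies a column of $P$ by $(-1)^n$. Hence the
three columns belonging to a wheel are linearly dependent. It follows that $S$
vanishes on every wheel where its denominator is nonzero, and by continuity on
every wheel.

The state sum also vanishes on every wheel, by (C) and Section 3. It is not
identically zero, because all weights are positive at $x_i=\pi/2$, $y_j=0$.
It is known that these properties determine a function up to a constant factor
(see \cite{BCS}, and \cite{FZ} for a related statement). Here is a direct
argument.

Let $F$ be a linear combination of $Z$ and $S$, and put
\[
F^\circ(t_1,\dots,t_n)=F(t_1+\pi/3,\,t_1-\pi/3,\,\dots,\,t_n+\pi/3,\,t_n-\pi/3).
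\]
This function has degree $2n-2$ in each $t_j$. It vanishes for
$t_j=t_k\pm\pi/3$, $k\ne j$, where a wheel appears. These zeros exhaust the
degree, so
\[
F^\circ=\kappa(F)\prod_{j<k}\sin(t_j-t_k+\pi/3)\,\sin(t_j-t_k-\pi/3),
\]
with a constant $\kappa(F)$ that depends linearly on $F$. Choose a nontrivial
combination with $\kappa(F)=0$, and suppose that $F\not\equiv0$.

As in Section 3, we can fix $y_1,\dots,y_n$, pairwise incongruent modulo
$\pi/3$, and then distinct $x_1,\dots,x_n$ among the $2n$ numbers $y_k\pm\pi/3$,
so that $F\neq0$. (At most $2n-2$ values are excluded at each step.) No two of
the $x$'s come from the same $y_k$, for they would form a wheel with it. So the
parameters split into $n$ pairs $\{y_k,\,y_k\pm\pi/3\}$. Modulo $\pi$ such a pair
is $\{t_k+\pi/3,\,t_k-\pi/3\}$ with $t_k=y_k\mp\pi/3$. By symmetry
$F=\pm F^\circ(t_1,\dots,t_n)=0$, a contradiction. Therefore $Z$ and $S$ are
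proportional:

\medskip
\noindent{\bf if $\eta=2\pi/3$, then $Z\prod_{j<k}\sin(u_j-u_k)=C_nP$, with a
nonzero constant $C_n$ depending only on $n$.}
\medskip

Finally, let
\[
f(u)=Z(u,u_2,\dots,u_{2n})\prod_{j=2}^{2n}\sin(u-u_j).
\]
For $u_2,\dots,u_{2n}$ distinct modulo $\pi$, the expansion of $P$ along its
first column shows that $f$ is a combination of the exponentials $e^{imu}$,
$m\in M$. By (\ref{three}), and by continuity for the other values of the $u_j$,
\[
f(u)+f(u+2\pi/3)+f(u+4\pi/3)=0 .
\]
This equation and the symmetry are the results from which the refined and the
doubly refined enumerations of alternating sign matrices are derived
in~\cite{Str}.

\begin{thebibliography}{99}

\bibitem{Kor} V.~E.~Korepin, Calculation of norms of Bethe wave functions,
Commun. Math. Phys. {\bf 86} (1982) 391--418.

\bibitem{Str} Yu.~G.~Stroganov, A new way to deal with Izergin-Korepin
determinant at root of unity, arXiv:math-ph/0204042.

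\bibitem{Kup} G.~Kuperberg, Another proof of the alternating sign matrix
conjecture, Int. Math. Res. Notices (1996), no.~3, 139--150.

\bibitem{Bax} R.~J.~Baxter, {\it Exactly Solved Models in Statistical
Mechanics}, Academic Press, London, 1982.

\bibitem{Ize} A.~G.~Izergin, Partition function of the six-vertex model in a
finite volume, Sov. Phys. Dokl. {\bf 32} (1987) 878--879.

\bibitem{Oka} S.~Okada, Enumeration of symmetry classes of alternating sign
matrices and characters of classical groups, J. Algebraic Combin. {\bf 23}
(2006) 43--69.

\bibitem{ZJ} P.~Zinn-Justin, Six-vertex, loop and tiling models: integrability
and combinatorics, arXiv:0901.0665.

\bibitem{Av} J.-C.~Aval, The symmetry of the partition function of some square
ice models, Theor. Math. Phys. {\bf 161} (2009) 1582--1589, arXiv:0903.0777.

\bibitem{FJMMT} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin and Y.~Takeyama,
Symmetric polynomials vanishing on the diagonals shifted by roots of unity,
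arXiv:math/0209126.

\bibitem{MPT} M.~D.~Minin, A.~G.~Pronko and V.~O.~Tarasov, Construction of
determinants for the six-vertex model with domain wall boundary conditions,
arXiv:2304.01824.

\bibitem{BCS} P.~Biane, L.~Cantini and A.~Sportiello, Doubly-refined
enumeration of alternating sign matrices and determinants of 2-staircase Schur
functions, arXiv:1101.3427.

\bibitem{FZ} T.~Fonseca and P.~Zinn-Justin, On the doubly refined enumeration
of alternating sign matrices and totally symmetric self-complementary plane
partitions, Electron. J. Combin. {\bf 15} (2008) R81.

\end{thebibliography}

\end{document}
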